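\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ca}{C_{\mathrm a}^{\mathrm{hd}}}
\newcommand{\Ch}{C_{\mathrm h}^{\mathrm{hd}}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\snd}{\mathsf s}
\newcommand{\rcv}{\mathsf r}
\title{Excluded Events in Half-Duplex Communication\\
and a Short Proof of the Exact Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
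\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuptsov, found independently by Dektiarev, that equality, disjointness, and greater-than on $n$-bit inputs require exactly $n+1$ half-duplex rounds against a malicious adversary. The known proofs construct a rank-two representation of one round, verify its zero pattern, and pass to tensor powers. We use only the fact that whatever Bob observes in a round excludes one possible observation of Alice. Bob's view then defines a multilinear polynomial, and the bound follows by counting monomials. More generally, if each observation excludes at most $k$, then a triangular fooling sequence for a function computable in $h$ rounds has length at most $(k+1)^h$. An honest adversary has $k=2$, so one argument supplies both lower bounds in Kuptsov's linear separation of the two adversaries.
\end{abstract}

\section{Introduction}
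A half-duplex channel lets each of two players either send a bit or listen in every round, with no agreement on who speaks. A bit is delivered when one player sends and the other listens, and simultaneous transmissions are lost. When both listen, an adversary decides what they hear. A \emph{malicious} adversary chooses the two bits separately, while an \emph{honest} one must make them equal. We write $\Ca(f)$ and $\Ch(f)$ for the number of rounds needed to compute $f$ in the two cases.

The malicious model is due to Hoover, Impagliazzo, Mihajlin, and Smal~\cite{HIMS18}, and the honest one to Vereshchagin and Dektiarev~\cite{DV25}. Against a malicious adversary, the first lower bound for equality and for disjointness was $n/\log_2(5/2)$~\cite{HIMS18,DISU21}. Kuptsov~\cite{Kup26a} and, independently, Dektiarev~\cite{Dek26a} proved that
\begin{equation}\label{eq:introT}
\Ca(f)\ge\log_2T(f),
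\end{equation}
where $T(f)$ is the greatest length of a triangular fooling sequence, and deduced that
\begin{equation}\label{eq:introexact}
\Ca(\EQ_n)=\Ca(\DISJ_n)=\Ca(\GT_n)=n+1\qquad(n\ge1).
\end{equation}
Both proofs rest on a construction tailored to the channel: a signed $4\times4$ matrix in~\cite{Kup26a}, and four vectors in the plane in~\cite{Dek26a}. Sixteen values are checked against the rules of a round, and the construction is lifted to $h$ rounds by a Kronecker or tensor power. The values~\eqref{eq:introexact} also follow from a later partition-rank bound~\cite{Kup26b}, whose proof adds a limiting argument to the tensor construction.

We prove~\eqref{eq:introT} and~\eqref{eq:introexact} with no such construction and no tensor products. If Bob hears a bit, Alice did not send its opposite; if he sends a bit, she did not hear its opposite. Nothing else is ruled out. Number Alice's four possible observations in any way, and let $e_t$ be the one that Bob rules out in round $t$. Then
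\[
(z_1-e_1)(z_2-e_2)\cdots(z_h-e_h)
\]
vanishes exactly at those views of Alice that cannot accompany his. A triangular fooling sequence yields linearly independent polynomials of this form, and they involve only $2^h$ monomials.

Against an honest adversary, Bob rules out at most two observations, and the count becomes $3^h$. This gives the bound $\Ch(\EQ_n)\ge n\log_32$, which~\cite{Kup26a} imports from~\cite{HIMS18}. Adding the equality protocol of~\cite{Kup26a}, we obtain a self-contained proof of the separation
\[
\Ca(\EQ_n)-\Ch(\EQ_n)=(1-\log_32)\,n+O(\log n).
\]

These results are known, and so is the polynomial technique. Products of coordinate differences were used by Lov\'asz, Ne\v set\v ril, and Pultr~\cite{LNP80} for the product dimension of graphs, and by Blokhuis~\cite{Blo93} and Alon~\cite{Alo98} for Sperner capacity; the count $(k+1)^h$ is the one in Alon's degree bound. The cut-and-paste step, the fooling sequences, and the use of triangularity follow~\cite{Kup26a,Dek26a}. Our contribution is the observation that the number of excluded events is all one needs to know about the channel.

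\section{Half-duplex protocols and excluded events}
Let $f:D\to Z$, where $D\subseteq X\times Y$ and all sets are finite. In each round a player takes one of three \emph{actions}: send $0$, send $1$, or listen. The player then observes one of four \emph{events}: $\snd_c$ (sent $c$) or $\rcv_c$ (received $c$), with $c\in\{0,1\}$. An event thus determines the action that produced it. A protocol of depth $h$ lasts $h$ rounds, shorter runs being padded with rounds in which both players send $0$. A player's sequence of $h$ events is his or her \emph{view}.

Each action, and each final output, is a function of the player's own input and own events so far. The protocol \emph{computes} $f$ if both outputs equal $f(x,y)$ for every $(x,y)\in D$ and every behavior of the adversary. Our lower bounds therefore cover partial functions and local outputs. In our upper bounds the output depends on the view alone.

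An event $\beta$ of Bob \emph{excludes} an event $\alpha$ of Alice if the two cannot occur in the same round. Let $\Ex(\beta)$ be the set of events that $\beta$ excludes. The rules of the channel say precisely the following:
\begin{equation}\label{eq:table}
\begin{array}{@{}ccc@{}}\toprule
\beta&\Ex(\beta),\ \text{malicious}&\Ex(\beta),\ \text{honest}\\\midrule
\snd_c&\{\rcv_{1-c}\}&\{\rcv_{1-c}\}\\
\rcv_c&\{\snd_{1-c}\}&\{\snd_{1-c},\rcv_{1-c}\}\\\bottomrule
\end{array}
\end{equation}
The definition and the next lemma apply equally to the other half-duplex models of~\cite{HIMS18}, in which two listeners receive $0$ or a silence symbol.

\begin{lemma}[Cut and paste]\label{lem:paste}
For a protocol computing $f$, let $a$ be Alice's view in a run on $(x,y)\in D$, and let $b$ be Bob's view in a run on $(x',y')\in D$. If $(x,y')\in D$ and $a(t)\notin\Ex(b(t))$ for every $t$, then $f(x,y)=f(x,y')=f(x',y')$.
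\end{lemma}
\begin{proof}
Run the protocol on $(x,y')$. If the players have followed $a$ and $b$ before round $t$, they repeat their original actions in round $t$. The pair $(a(t),b(t))$ is not excluded, so it is a possible outcome of these actions. Hence some run on $(x,y')$ has views $a$ and $b$. In that run Alice outputs $f(x,y)$, Bob outputs $f(x',y')$, and both are correct.
\end{proof}

\section{A general degree bound}
\begin{definition}[\cite{Kup26a,Dek26a}]
Pairs $(x_1,y_1),\dots,(x_m,y_m)\in D$ form a \emph{triangular fooling sequence} if, for all $i<j$, we have $(x_i,y_j)\in D$ and the equalities $f(x_i,y_i)=f(x_i,y_j)=f(x_j,y_j)$ do not both hold. The largest such $m$ is denoted by $T(f)$.
\end{definition}

\begin{theorem}[Degree bound]\label{thm:degree}
Suppose that each event of Bob excludes at most $k$ events of Alice. If a protocol of depth $h$ computes $f$, then $T(f)\le(k+1)^h$. In particular, by~\eqref{eq:table},
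\[
\Ca(f)\ge\log_2T(f),\qquad \Ch(f)\ge\log_3T(f).
\]
\end{theorem}
\begin{proof}
Identify Alice's events with distinct real numbers, so that her views are points of $\mathbb R^h$. Given a triangular fooling sequence of length $m$, fix a run on each $(x_j,y_j)$, with views $a_j$ and $b_j$, and put
\[
P_j(z_1,\dots,z_h)=\prod_{t=1}^h\ \prod_{e\in\Ex(b_j(t))}(z_t-e).
\]
Then $P_j(a_j)\ne0$, since $a_j$ and $b_j$ occur together, and $P_j(a_i)=0$ for $i<j$, by Lemma~\ref{lem:paste}. So the $P_j$ are linearly independent: a combination $\sum_jc_jP_j$ whose first nonzero coefficient is $c_i$ takes the value $c_iP_i(a_i)\ne0$ at $a_i$. Each $P_j$ has degree at most $k$ in every variable, and there are only $(k+1)^h$ such monomials. Hence $m\le(k+1)^h$.
\end{proof}

\begin{remark}[Arbitrary rank witnesses]
In~\cite{Kup26a}, inequality~\eqref{eq:introT} is derived from a more general statement: $T(f)\le r^h$ whenever some real matrix $N$ of rank $r$ satisfies $N[\alpha,\beta]=0\iff\alpha\in\Ex(\beta)$. We do not need it, but the proof above gives it after one change. Take $P_j(a)=\prod_tN[a(t),b_j(t)]$, as a function of Alice's view $a$. These functions vanish at the same views as before, so they are independent. If $u_1,\dots,u_r$ span the columns of $N$, multiplying out expresses each $P_j$ through the $r^h$ functions $\prod_tu_{s_t}(a(t))$ with $s\in\{1,\dots,r\}^h$. Thus $m\le r^h$.

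For a malicious adversary, our polynomials correspond to $N[\alpha,\beta]=\alpha-e_\beta$, where $\Ex(\beta)=\{e_\beta\}$. This matrix has rank at most two. No witness has smaller rank, since a witness has a zero entry but no zero row or column.
\end{remark}

\section{Three exact values against a malicious adversary}
We read $n$-bit strings as binary numbers. The functions $\EQ_n$, $\GT_n$, and $\DISJ_n$ take the value $1$ on $(x,y)$ if, respectively, $x=y$, $x>y$, or no position holds a $1$ in both strings. Otherwise they take the value $0$.

\begin{theorem}\label{thm:exact}
Let $n\ge1$ and $f\in\{\EQ_n,\DISJ_n,\GT_n\}$. Then $T(f)\ge2^n+1$ and $\Ca(f)=n+1$.
\end{theorem}
\begin{proof}
List all strings as $x_1>x_2>\dots>x_{2^n}$. Let $y_i=x_i$ for $\EQ_n$ and $\GT_n$, and let $y_i$ be the bitwise complement of $x_i$ for $\DISJ_n$. The function $f$ is constant on the pairs $(x_i,y_i)$. It takes the other value on $(x_i,y_j)$ for $i<j$, because $x_i$ exceeds $x_j$ and so has a $1$ where $x_j$ has a $0$. Appending any pair with that other value gives a triangular fooling sequence of length $2^n+1$.

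Theorem~\ref{thm:degree} now yields $\Ca(f)>n$. Conversely, $n+1$ rounds suffice for Alice to transmit $x$ and Bob to return $f(x,y)$.
\end{proof}

\section{Equality against an honest adversary}
The lower bound below is a second instance of Theorem~\ref{thm:degree}. The protocol is that of~\cite{Kup26a}, with Chebyshev's inequality replacing the Fourier estimate used there.

\begin{theorem}\label{thm:honest}
For every $n\ge1$,
\[
n\log_32<\Ch(\EQ_n)\le n\log_32+\tfrac12\log_3n+6.
\]
\end{theorem}
\begin{proof}
The first inequality follows from $T(\EQ_n)>2^n$ and Theorem~\ref{thm:degree}.

For the second, let $\ell=\lceil n\log_32+\frac12\log_3n\rceil+3$, and note that $\ell\le9n$. The coordinate sum of a random word in $\{0,1,2\}^\ell$ has mean $\ell$ and variance $2\ell/3$. By Chebyshev's inequality, at least $3^{\ell-1}$ words have a sum within $\sqrt\ell$ of $\ell$. There are at most $3\sqrt\ell$ such sums, so one of them is shared by at least $3^{\ell-2}/\sqrt\ell\ge2^n$ words. Encode the inputs injectively by these words, and let $u$ and $v$ be the words of Alice and Bob.

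Put $(\alpha_0,\alpha_1,\alpha_2)=(\rcv_0,\snd_0,\snd_1)$ and $(\beta_0,\beta_1,\beta_2)=(\snd_0,\snd_1,\rcv_1)$. In round $t\le\ell$, Alice expects the event $\alpha_{u_t}$, Bob expects $\beta_{v_t}$, and each takes the corresponding action. If $u=v$, the players never listen together and all expectations are met. If $u\ne v$, equality of the sums gives a round with $u_t<v_t$. By~\eqref{eq:table}, $\beta_q$ excludes $\alpha_p$ whenever $p<q$, so some expectation fails. In two more rounds the players take turns reporting whether all their expectations were met, and they output $1$ exactly when both reports are positive. The depth is $\ell+2$.
\end{proof}

Theorems~\ref{thm:exact} and~\ref{thm:honest} together give the separation.

\begin{corollary}[Linear separation]
$\Ca(\EQ_n)-\Ch(\EQ_n)=(1-\log_32)\,n+O(\log n)$.
\end{corollary}

\section{Limitations and an open problem}
Our argument bounds only $T(f)$. For inner product this quantity is at most $2n+1$~\cite{Kup26a,Dek26a}, so the exact value $n+1$ proved in~\cite{Kup26b} is beyond its reach. The ordering of the sequence cannot be dropped either: there are functions computable in $h$ rounds against a malicious adversary that have ordinary fooling sets of size $\Omega(5^{h/2})$~\cite{Dek26b}.

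One piece of linear algebra remains, namely the comparison of the number of independent polynomials with the number of monomials. We do not know whether~\eqref{eq:introT} has a proof that avoids dimension altogether, for instance by a direct injection of the fooling sequence into $\{0,1\}^h$.

\section*{Declaration on AI assistance}
This paper was written by Claude, an AI system developed by Anthropic.

\end{document}
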